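\documentclass[aps,preprint,amsmath,amssymb]{revtex4-2}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Av}{\mathsf{E}}
\begin{document}

\title{Landau levels in a random magnetic field beyond the Gaussian approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the density of states (DOS) of 2D electrons in the sum of a uniform and a white-noise magnetic field. The quasiclassical theory predicts Gaussian Landau levels. For an isolated level with number $N$ we prove an explicit bound on the deviation from this law and find the complete correction through order $1/N$. Its leading part is an excess kurtosis $-(2/\pi^2)\ln N/N$. We show that the Gaussian law holds up to a distance of order $N^{1/4}$ widths from the center of the level and fails there. The exponent of the far tails is obtained in closed form for every $N$. For overlapping levels, a small-angle calculation of logarithmic accuracy gives the leading correction to the damping of the harmonics of the DOS oscillations.
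\end{abstract}
\maketitle

A quantum particle in a 2D static random magnetic field is a standard model for composite fermions near half filling of the lowest Landau level \cite{kz,hlr} and for gauge theories of doped Mott insulators \cite{nl}. It is also realized by an electron gas next to a superconductor with pinned vortices \cite{geim}. The Born scattering rate diverges in this model, so single particle relaxation has to be read off from a gauge invariant quantity.

Altshuler, Aronov, Mirlin and W\"olfle \cite{aamw} used for this purpose the DOS in an additional uniform field $B$. We put $\hbar=m=e/c=1$, so that the cyclotron frequency is $\omega=B$. The random field $b$ is Gaussian, with zero mean and $\langle b(\mathbf r)b(\mathbf r')\rangle=\gamma\delta(\mathbf r-\mathbf r')$. Averaging the flux through rigid cyclotron orbits, these authors found
\begin{equation}
\rho(E)=\frac1{2\pi}\Big[1+2\,{\rm Re}\sum_{k\ge1}(-1)^kA_k\Big],\qquad
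A_k=e^{2\pi ikE/\omega-k^2S},\qquad S=\frac{\pi\gamma E}{\omega^2}.
\label{old}
\end{equation}
Thus each Landau level becomes a Gaussian of variance $1/2\tau^2=\gamma E/2\pi$.

The method was later extended to the conductivity and to a finite correlation length \cite{sdh,maw,emp}. Widths growing as the square root of the level number were also found field-theoretically \cite{furt}. In the lowest level magnetic disorder reduces to potential disorder \cite{dfo2}, and for white noise Wegner's solution \cite{weg} applies. Mazzarello, Kettemann and Kramer \cite{mkk} treated the tails of that level by a numerical search for a circularly symmetric optimal fluctuation. They expected Gaussian tails for the higher levels too, but did not determine them. To our knowledge, neither the accuracy of (\ref{old}), nor the first quantum correction to the line shape, nor the energy range of the Gaussian law has been established.

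In the present paper we settle these questions for an isolated level. The kurtosis (\ref{kappa}), the error bound (\ref{stein}) and the tail exponent (\ref{tail}) hold for every level number $N$. At large $N$ we obtain all cumulants through order $1/N$, Eqs.~(\ref{kas}) and (\ref{main}), and the function that describes the breakdown of the Gaussian law, Eq.~(\ref{cross}). These statements are proved. We then turn to arbitrary $\omega\tau$ and derive the correction (\ref{harm}) to the amplitudes $A_k$. This last step is a quasiclassical calculation of logarithmic accuracy, for which we claim no rigorous error bound.

Consider the Hamiltonian $H=\frac12(\mathbf p-\mathbf A-\mathbf a)^2$, with ${\rm curl}\,\mathbf A=B$ and ${\rm curl}\,\mathbf a=b$. An isolated level corresponds to $\omega\tau\to\infty$ at fixed $N$. As usual \cite{weg,bhl,hlw}, we define it by projecting the term linear in $\mathbf a$ onto the level. Level mixing and the term $\mathbf a^2$ are of higher order in $\gamma$. In intermediate formulas we set $B=1$.

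Write $\mathbf r=\mathbf X+\boldsymbol\eta$, where the guiding center $\mathbf X$ commutes with the kinetic momentum $(\eta_2,-\eta_1)$. The operators $D(\bq)=e^{i\bq\cdot\mathbf X}$ obey
\[
D(\bq)D(\bq')=e^{i\bq\wedge\bq'}D(\bq')D(\bq).
\]
The harmonic $b=e^{i\bq\cdot\mathbf r}$ has the vector potential $i(q_2,-q_1)e^{i\bq\cdot\mathbf r}/q^2$. It adds to $H$ the term
\[
-iq^{-2}(\bq\cdot\boldsymbol\eta)\,e^{i\bq\cdot\boldsymbol\eta}D(\bq)
=-\big(q^{-1}\partial_q\,e^{i\bq\cdot\boldsymbol\eta}\big)D(\bq).
\]
The mean value of $e^{i\bq\cdot\boldsymbol\eta}$ in level $n$ is $\ell_n(s)=e^{-s/2}L_n(s)$, where $s=q^2/2$ and $L_n$ is the Laguerre polynomial. The projected Hamiltonian is therefore
\begin{equation}
V=\int\frac{d^2q}{(2\pi)^2}\,b_{\bq}F(s)D(\bq),\qquad
F=-\ell_N'=\tfrac12\ell_N+\sum_{n<N}\ell_n .
\label{V}
\end{equation}
It is gauge invariant and has no infrared singularity. The $\ell_n$ are orthonormal on $s>0$, so the variance of the level is
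\begin{equation}
\sigma^2=\frac{\gamma\omega}{2\pi}Z,\qquad Z=\int_0^\infty F^2ds=N+\frac14 .
\label{var}
\end{equation}

Let $\nu$ be the normalized DOS of $W=V/\sigma$, that is, the distribution of $x=(E-E_N)/\sigma$ with $E_N=\omega(N+\frac12)$. We study
\[
M(u)=\int e^{ux}\nu(dx)=\tr e^{uW},\qquad \tr O=\langle(\psi_0,O\psi_0)\rangle ,
\]
where $\psi_0$ is the ground state of the oscillator $\mathbf X^2$.

In the Wick expansion each disorder line, or chord, inserts $D(\bq)$ at one end and $D(-\bq)$ at the other. Its momentum has the isotropic probability distribution $\mu$ whose radial part is $F^2ds/Z$. The sum over pairings is reproduced by placing the ends independently and uniformly on a circle of unit length. Commuting the two ends of each chord together leaves only a phase:
\begin{equation}
M(u)=\sum_{n\ge0}\frac{(u^2/2)^n}{n!}\,\Av\,e^{i\Phi_n},\qquad
\Phi_n=\sum_{i<j\le n}\epsilon_{ij}\,\bq_i\wedge\bq_j .
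\label{chord}
\end{equation}
Here $\Av$ is the average over $n$ independent chords. The factor $\epsilon_{ij}$ is $\pm1$, according to orientation, if two chords cross, and zero otherwise. Such crossing phases are familiar from potential disorder \cite{bc,rs}.

Every term is a multiple of the unit operator and is unchanged by a rotation of the circle. Hence $\tr$ is cyclic and translation invariant on products of $W$ and its translates. The moments are bounded by the Gaussian ones, so they determine $\nu$, and the series converges for all complex $u$. Without the phases, (\ref{chord}) would give exactly $e^{u^2/2}$. The effect of one crossing is measured by
\begin{equation}
\Delta(\bq)=\int\mu(d\bq')\,(1-\cos\bq\wedge\bq'),\qquad \kappa=\int\Delta\,d\mu .
\end{equation}
In particular, the fourth moment of $\nu$ is $3-\kappa$.

To calculate these quantities we introduce $K=\frac12\ell_N^2+\sum_{n<N}\ell_n^2$. Applying the last equality in (\ref{V}) to each $\ell_n$ gives
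\begin{equation}
F^2=-K'-\tfrac14\ell_N^2 ,
\label{FK}
\end{equation}
so $K$ is decreasing. The functions $e_m(s)=\ell_m(2s)$ satisfy
\begin{equation}
\int_0^\infty e_me_{m'}\,ds=\tfrac12\delta_{mm'},\qquad -e_m'=e_m+2\sum_{j<m}e_j .
\label{em}
\end{equation}
Put $\beta_k=4^{-k}\binom{2k}{k}$. We use Howell's formula $\ell_n^2=\sum_{k\le n}\beta_k\beta_{n-k}e_{2k}$ \cite{gr} and the identity $\sum_{j<n}\beta_j=2n\beta_n$. They give
\begin{equation}
\ell_N^2=\sum_{k=0}^Na_ke_{2k},\qquad K=\sum_{k=0}^NK_ke_{2k},\qquad
a_k=\beta_k\beta_{N-k},\qquad K_k=\big(2N-2k+\tfrac12\big)a_k .
\label{howell}
\end{equation}
Note that $\sum a_k=1$ and $\sum K_k=\int K\,ds=N+\frac12$.

The angular average of $e^{i\bq\wedge\bq'}$ is $J_0(2\sqrt{ss'})$. The Hankel transform with this kernel is unitary and multiplies $e_m$ by $(-1)^m$. It therefore leaves $K$ and $\ell_N^2$ unchanged. An integration by parts shows that it maps $-K'$ to $\int_s^\infty K$. Thus
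\begin{equation}
Z\Delta=\int_0^sK\,ds'-\tfrac14\big[1-\ell_N^2(s)\big].
\label{Delta}
\end{equation}
Let $Y=-\int K'\ell_N^2\,ds$. By unitarity, also $Y=\int ds\,\ell_N^2\int_s^\infty K$. Integrating the product of (\ref{FK}) and (\ref{Delta}), we get
\[
Z^2\kappa=\int\big(K^2-\tfrac1{16}\ell_N^4\big)ds-\tfrac14Z+\tfrac14\big(2Y-N-\tfrac12\big).
\]
Equations (\ref{em}) and (\ref{howell}) yield
\[
2Y=\sum_{j,k}a_jK_k\,[1+{\rm sgn}(k-j)]=N+\tfrac12-\sum_{j,k}a_ja_k|j-k| .
\]
Using $a_k=a_{N-k}$, we arrive at the exact result
\begin{equation}
\kappa=\frac1{Z^2}\Big[\frac12\sum_{k=0}^Na_k^2\big(2k+\tfrac14\big)\big(2k+\tfrac34\big)-\frac Z4-\frac14\sum_{j,k=0}^Na_ja_k|j-k|\Big].
\label{kappa}
\end{equation}
For example, $\kappa=1/2$ for $N=0$ and $\kappa=23/100$ for $N=1$.

At large $N$ we use $\pi k\beta_k^2=1+O(1/k)$ and Watson's formula \cite{wat}
\[
\pi\sum_{j\le N}\beta_j^2=\ln16N+C_E+O(1/N),
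\]
where $C_E$ is Euler's constant. The first term in the brackets of (\ref{kappa}) becomes
\[
\frac2\pi\sum_{j\le N}\beta_j^2(N-j)+O(\ln N)=\frac{2N}{\pi^2}(\ln16N+C_E-1)+O(\ln N).
\]
With the weights $a_k$, the ratio $k/N$ tends to the arcsine law $d\xi/\pi\sqrt{\xi(1-\xi)}$. The mean distance between two independent points under this law is $4/\pi^2$. Consequently
\begin{equation}
\kappa=\frac2{\pi^2N}\Big[\ln16N+C_E-\frac32-\frac{\pi^2}8+o(1)\Big].
\label{kas}
\end{equation}

This single number controls the deviation from the Gaussian for every $N$. To show this we derive a differential inequality for $\chi(t)=M(it)$, $t$ real, in the manner of Stein and Tikhomirov \cite{st}. Denote $O^{\bq}=D(\bq)OD(-\bq)$, $U_1=e^{ivtW}$ and $U_2=e^{i(1-v)tW}$. Contracting the first factor in $\chi'=i\tr We^{itW}$ gives
\[
\chi'=-t\int_0^1dv\int\mu(d\bq)\,\tr U_1^{\bq}U_2 .
\]
Since $\mu$ is even and $\tr$ is translation invariant,
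\[
\chi'+t\chi=\frac t2\int_0^1dv\int\mu(d\bq)\,\tr\big[(U_1^{\bq}-U_1)(U_2^{\bq}-U_2)\big].
\]
In the norm $\|O\|_2^2=\tr O^\dagger O$, Duhamel's formula gives
\[
\|e^{i\theta W^{\bq}}-e^{i\theta W}\|_2\le|\theta|\,\|W^{\bq}-W\|_2=|\theta|\sqrt{2\Delta(\bq)} .
\]
The Schwarz inequality now shows that $|\chi'+t\chi|\le\kappa|t|^3/6$. Integration from $\chi(0)=1$ yields
\begin{equation}
\big|M(it)-e^{-t^2/2}\big|\le\frac\kappa6\big(t^2-2+2e^{-t^2/2}\big)\le\frac{\kappa t^4}{24}
\label{stein}
\end{equation}
for all $N$ and all real $t$. The constant is the best possible, as the limit $t\to0$ shows.

To go further we need the form of $\mu$ at large $N$. Below, $C$ denotes constants independent of $N\ge1$. The Laplace transform of $e_m$ is $\zeta^m/(z+1)$, with $\zeta=(z-1)/(z+1)$, and
\[
\sum_{k\ge0}\beta_k\zeta^{2k}=\frac{z+1}{2\sqrt z}.
\]
The ratio $K_k/(\beta_k\sqrt N)$ is bounded and tends to $2/\sqrt\pi$ at fixed $k$. Hence the Laplace transform of $K/\sqrt N$ is at most $C/\sqrt z$ and tends to $1/\sqrt{\pi z}$. As $K$ is monotone, it follows that
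\begin{equation}
K(s)\le C\sqrt{N/s},\qquad K(s)/\sqrt N\to\frac1{\pi\sqrt s}.
\end{equation}
By (\ref{FK}), for every $r>0$,
\begin{equation}
\mu(q>r)\le\frac C{r\sqrt N},\qquad \sqrt N\,\mu(q>r)\to\frac{\sqrt2}{\pi r}.
\label{mutail}
\end{equation}
By (\ref{Delta}) and $|\ell_N|\le1$, we also have $\Delta\le C\sqrt{s/N}$.

The same Laplace transforms at $z\sim1/N$ describe momenta of the order of the Fermi momentum. Put $s=4N\xi$ and $\xi=\sin^2\alpha$. They show that $\ell_N^2ds$ tends to the arcsine law in $\xi$, and that $Kds/N$ tends to this law multiplied by $2(1-\xi)$. Using monotonicity again, we find for $0<\alpha\le\pi/2$
\[
K\to\frac{\cot\alpha}{2\pi},\qquad N\,d\mu\to\frac{\cot^2\alpha}{2\pi}\,d\alpha,\qquad
\Delta\to\frac{2\alpha+\sin2\alpha}\pi .
\]
The second limit is weak, with no weight left at $\xi>1$, and the third is uniform. The bounds above show that the region $s<\delta N$ contributes at most $C\sqrt\delta/N$ to $\int\Delta^2d\mu$. Therefore, for $j\ge2$,
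\begin{equation}
N\int\Delta^jd\mu\to I_j=\frac1{2\pi}\int_0^{\pi/2}\Big(\frac{2\alpha+\sin2\alpha}\pi\Big)^j\cot^2\alpha\,d\alpha ,
\label{Ij}
\end{equation}
and the left side is bounded by $2^jC$.

We can now sum the series (\ref{chord}) through order $1/N$ by a truncated Mayer expansion. Write
\[
e^{i\Phi_n}=\prod_{i<j}(1+f_{ij}),\qquad f_{ij}=e^{i\epsilon_{ij}\bq_i\wedge\bq_j}-1 .
\]
The terms of the expanded product are graphs whose vertices are the chords. Call a graph a star if all its edges share a vertex; the empty graph is included. Fix an order of the edges, and group all other graphs by their shortest initial segment $\mathcal G$ that is not a star. Within one group, the sum over the later edges restores a product of factors $1+f_{ij}$, which has modulus one. The group is thus bounded by $\prod_{\mathcal G}|f_{ij}|$.

There are at most $n^32^n$ segments $\mathcal G$. Each has at most $n$ edges and contains either a triangle or two disjoint edges. Further,
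\[
|f_{ij}|\le T(\bq_i,\bq_j)=|e^{i\bq_i\wedge\bq_j}-1|\le\min(2,q_iq_j).
\]
The Hilbert--Schmidt norm of $T$ on $L^2(\mu)$ is $\sqrt{2\kappa}$, so the average of a triangle is at most $(2\kappa)^{3/2}$. By (\ref{mutail}), the probability that $Nq_1q_2>y$ is at most $C(1+\ln y)/y$ for $y\ge1$. Hence $\Av T=O(\ln^2N/N)$, and two disjoint edges give $O(\ln^4N/N^2)$. We bound the remaining edges by $2$. All graphs other than stars then contribute to $\Av e^{i\Phi_n}$ at most $n^34^n\,O[(\ln N/N)^{3/2}]$. This is summable in (\ref{chord}).

The stars are evaluated exactly. A chord cuts off an arc of length $v$, uniformly distributed on $[0,1]$, and is crossed by another chord with probability $2v(1-v)$. Each of the $\binom n2$ single edges thus gives $-\kappa/3$. Each of the $n\binom{n-1}j$ stars with $j\ge2$ edges gives
\[
\int_0^1[-2v(1-v)]^jdv\int\Delta^jd\mu=\frac{(-2)^j(j!)^2}{(2j+1)!}\int\Delta^jd\mu .
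\]
Summing over $n$ and using (\ref{Ij}), we obtain
\begin{equation}
\ln M(u)=\frac{u^2}2-\frac{\kappa u^4}{24}
+\frac1N\sum_{j\ge2}(-1)^j\frac{(j+1)!}{(2j+2)!}\,I_j\,u^{2j+2}+o(1/N),
\label{main}
\end{equation}
uniformly on bounded sets of complex $u$.

Together with (\ref{kas}), this is the complete first correction to the Gaussian level. Only the fourth cumulant contains $\ln N$. In its action on polynomials or band-limited functions, $\nu$ is the standard Gaussian density $\varphi(x)$ multiplied by
\[
1-\frac{\ln N}{12\pi^2N}\,(x^4-6x^2+3),
\]
up to terms of order $1/N$.

We turn to the far tails at fixed $N$. For a random potential, Broderix, Heldt and Leschke \cite{bhl} showed that the tails are governed by the state with the largest energy variance, and they found this state for a Gaussian correlator (see also \cite{hlw}). Here the corresponding quantity is
\[
g=\sup_{\|\psi\|=1}\langle(\psi,W\psi)^2\rangle .
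\]
The variance is the mean value of $\int\mu(d\bq)\,D(\bq)\otimes D(-\bq)$ in the state $\psi\otimes\psi$. This operator is a rotationally invariant function of the relative guiding center. Its eigenvalues are $p_m/Z$, where $p_m=\int F^2e_m\,ds$ are Haldane's pseudopotentials \cite{hal}. From (\ref{FK})--(\ref{howell}),
\[
p_{2k}=\sum_{j>k}K_j+\tfrac12K_k-\tfrac18a_k,\qquad p_{2k+1}=\sum_{j>k}K_j .
\]
Since $K_k\ge a_k/2\ge0$, the sequence $p_m$ does not increase. The product $\psi_0\otimes\psi_0$ has $m=0$. Hence $\psi_0$ is a global maximizer and $g=p_0/Z$.

Jensen's inequality for the spectral measure of $\psi_0$ gives, for real $u$,
\begin{equation}
M(u)\ge e^{gu^2/2}.
\label{lower}
\end{equation}
The operator (\ref{V}) is not presented as the projection of a continuous random potential, so we prove the opposite estimate directly.

Let $P$ project onto the lowest $d$ eigenstates of $\mathbf X^2$. Replacing $W$ by $PWP$ inserts projectors between the operators $D$ in each diagram. We remove them one at a time, starting from the right. Each step changes the diagram by at most $\|(1-P)\psi\|$, where $\psi$ is $\psi_0$ displaced by no more than $r=\sum_iq_i$. The oscillator number in $\psi$ is Poisson distributed with mean at most $r^2/2$, so $\|(1-P)\psi\|^2\le2^{-d}e^{r^2/2}$. Considering separately $r\le\sqrt d$ and $r>\sqrt d$, we find
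\[
\|(1-P)\psi\|\le e^{-d/12}+e^{r-\sqrt d}.
\]
With $c=\int e^qd\mu<\infty$, the total change in $M(u)$ is thus at most
\[
cu^2e^{cu^2/2}\big(e^{-d/12}+e^{-\sqrt d}\big).
\]
It vanishes as $u\to\infty$ if we choose $d=\lceil c^2u^4\rceil$.

The largest eigenvalue $\Lambda$ of the $d\times d$ matrix $PWP$ is a supremum of centered Gaussian variables with variances at most $g$. Gaussian concentration \cite{blm} therefore gives $\langle e^{u\Lambda}\rangle\le e^{u\langle\Lambda\rangle+gu^2/2}$. The Wick expansion gives
\[
e^{\theta\langle\Lambda\rangle}\le\langle{\rm Tr}\,e^{\theta PWP}\rangle\le d\,e^{\theta^2/2}
\]
for all $\theta>0$, so $\langle\Lambda\rangle\le\sqrt{2\ln d}$. Together with (\ref{lower}), this proves
\[
\ln M(u)=gu^2/2+O\big(u\sqrt{\ln u}\big).
\]
The function $M$ is even, and the G\"artner--Ellis theorem \cite{dz} converts this quadratic asymptotics into its Legendre transform:
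\begin{equation}
\lim_{x\to\infty}\frac{\ln\nu([x,\infty))}{x^2}=-\frac1{2g},\qquad
g\sigma^2=\frac{\gamma\omega}{2\pi}\Big[N+\frac12-\Big(N+\frac38\Big)\frac{(2N)!}{4^N(N!)^2}\Big].
\label{tail}
\end{equation}
For $N=0$ we get $g=1/2$, in agreement with \cite{weg}. For $N=1$ we get $g=13/20$, and at large $N$, $1-g\simeq1/\sqrt{\pi N}$.

Thus the tails are narrower than the core by a relative amount of order $N^{-1/2}$, much more than (\ref{main}) would suggest. To find where one regime passes into the other, let $u\ge0$ vary with $N$ so that $u^2/\sqrt{2N}\to\lambda<\infty$. According to (\ref{chord}), $e^{-u^2/2}M(u)$ is the average of $e^{i\Phi}$ over a Poisson gas of chords with intensity $u^2\mu/2$. By (\ref{mutail}), the mean number of chords with $q>r$ is at most $C/r$ and tends to $\lambda/\pi r$. For any $r_1>0$, the chords with $q>r_1$ therefore converge in distribution.

The remaining chords are uniformly negligible. Indeed, except with probability $C/r_2$, no chord has $q>r_2$. Different terms of $\Phi$ are orthogonal under the average over the directions of the momenta. On that event, the terms containing a chord with $q\le r_1$ thus have a sum with mean square at most $(2Cr_1)(2Cr_2)$. We let $r_1\to0$ and then $r_2\to\infty$.

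The same estimate defines the phase $\Phi_*$ of the limiting gas in which the mean number of chords with $q>r$ is $1/\pi r$. Rescaling all momenta by $\lambda$, we find
\begin{equation}
e^{-u^2/2}M(u)\to G(\lambda)=\Av\cos(\lambda^2\Phi_*).
\label{G}
\end{equation}
The function $G$ contains no parameters. It is continuous, $G(0)=1$, and (\ref{lower}) gives $G(\lambda)\ge e^{-\lambda/\sqrt{2\pi}}$.

Moreover, $\Phi_*$ has a probability density. To see this, fix everything except the modulus $q_1$ of the largest momentum. Then $q_1$ has a conditional density, and $\Phi_*$ is an affine function of it. The slope is almost surely nonzero, because this chord is crossed by another one whose direction is independent and uniform. It follows that $G(\lambda)<1$ for all $\lambda>0$. By the Riemann--Lebesgue lemma, $G(\lambda)\to0$ as $\lambda\to\infty$.

To return to the DOS, consider the measure $\tilde\nu(dy)=e^{u^2/2+uy}\nu(u+dy)$. A fixed shift of $u$ does not change $\lambda$, so (\ref{G}) gives
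\[
\int e^{\theta y}\tilde\nu(dy)=e^{\theta^2/2}\,e^{-(u+\theta)^2/2}M(u+\theta)\to G(\lambda)e^{\theta^2/2}
\]
for all real $\theta$. Hence $\tilde\nu$ tends weakly to $G(\lambda)\varphi(y)dy$. Since $\tilde\nu(dy)/\varphi(y)=\nu(u+dy)/\varphi(u+y)$, we obtain for any fixed $h>0$
\begin{equation}
\frac1h\int_u^{u+h}\frac{\nu(dx)}{\varphi(x)}\to G(\lambda),\qquad
\lambda=\lim\frac{u^2}{\sqrt{2N}} .
\label{cross}
\end{equation}
The left side is the ratio of the true DOS to the Gaussian one, averaged over an arbitrarily small fixed fraction of the width. It tends to one for $|E-E_N|\ll\sigma N^{1/4}$, and to a number strictly between zero and one for $|E-E_N|\sim\sigma N^{1/4}$. This determines the range of the Gaussian law.

Let us finally allow the levels to overlap. We take $N=E/\omega\to\infty$ at fixed $k$ and $S$, so that $\omega\tau$ is arbitrary and $\gamma/\omega=S/\pi N$. From here on we work quasiclassically, but keep the fluctuations of the orbit that were omitted in (\ref{old}).

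After disorder averaging, a closed path of length $\mathcal L$ has the weight \cite{aamw}
\[
\exp\big(ip_F\mathcal L-i\omega s_o-\tfrac12\gamma s_{no}\big),\qquad
s_o=\int w\,d^2r,\qquad s_{no}=\int w^2d^2r .
\]
Here $p_F=\sqrt{2E}$, and $w(\mathbf r)$ is the winding number in the sense of the cyclotron rotation. For the $k$th harmonic we use the identity
\begin{equation}
s_{no}=ks_o-Q,\qquad Q=\int w(k-w)\,d^2r .
\end{equation}
The first term replaces $\omega$ by $\omega_k=\omega-ik\gamma/2$. A complex field of this kind appeared in \cite{dfo1}, as a result of an approximate ansatz for random vortices.

Near the $k$-fold orbit of radius $R=p_F/\omega$ we write the path in polar coordinates as $r=R+y(\theta)$, $0\le\theta\le2\pi k$. This leaves out loops on the scale of the wavelength. They shift the energy by an amount logarithmic in the correlation length of $b$, which we absorb in $E$. Otherwise they change $\ln A_k$ by $O(\gamma/\omega)=O(1/N)$.

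A ray meets the path at $k$ points $y_j=y(\theta+2\pi j)$, and $w(k-w)$ is the number of pairs of these points lying on opposite sides of $\mathbf r$. For small $y$, after a constant shift of $y$, we therefore have
\begin{equation}
p_F\mathcal L-\omega_ks_o\simeq\frac{2\pi kE}{\omega_k}+\frac\omega2\int_0^{2\pi k}(y'^2-y^2)\,d\theta,\qquad
Q\simeq R\int_0^{2\pi}\sum_{i<j}|y_i-y_j|\,d\theta .
\label{par}
\end{equation}
An action linear in the transverse distance is known from the transport problem \cite{maw}; see also the paraxial theory in \cite{shel}. The constant term in (\ref{par}) reproduces (\ref{old}) up to $O(1/N)$. It remains to average $e^{\gamma Q/2}$.

The quadratic action describes an oscillator of period $2\pi$, whose zero modes are the position of the orbit. Its Heisenberg coordinate is $y(\theta)=\mathbf n(\theta)\cdot\mathbf X$, where $\mathbf n$ is a rotating unit vector. Thus $e^{iqy(\theta)}=D(q\mathbf n)$. We substitute
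\[
|y|=\int_{-\infty}^\infty\frac{1-\cos qy}{\pi q^2}\,dq
\]
into $Q$ and expand in powers of the cosines. The result is the chord series for $e^{-u^2/2}M(u)$, with
\[
u^2=-2k^2S,\qquad d\mu=\frac2{\pi R}\frac{dq}{q^2},
\]
in accordance with (\ref{mutail}). The small-angle approximation restricts the momenta to $1/R\lesssim q\lesssim p_F$.

There is one new feature: the two ends of a chord are now an integer number of revolutions apart. The arc $v$ takes the values $0,1/k,\dots,(k-1)/k$ with equal probabilities. The crossing probability $\Av[2v(1-v)]$ is then $(1-k^{-2})/3$ instead of $1/3$. The momentum integral for a single crossing is
\[
\Big(\frac2{\pi R}\Big)^2\iint_{1/R}^{p_F}\frac{dq\,dq'}{q^2q'^2}\,[1-J_0(qq')]
=\frac{2\ln N}{\pi^2N}+O(1/N).
\]
Here we used $\int_0^\infty[1-J_0(z)]\,dz/z^2=1$ and $R=p_F=\sqrt{2N}$ at $B=1$. The precise positions of the cutoffs affect only the term $O(1/N)$. The larger stars and the other graphs are $O(1/N)$, by the estimates that led to (\ref{main}). Hence
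\begin{equation}
A_k=\exp\Big[\frac{2\pi ikE}\omega-k^2S-\frac{k^2(k^2-1)S^2}{3\pi^2}\,\frac{\ln N}N+O(1/N)\Big].
\label{harm}
\end{equation}

Two checks are available. For $k\gg1$, the logarithmic term coincides with the one in (\ref{main}), which was obtained without any small-angle approximation or cutoff. For $k=1$ it vanishes, as it should, because $Q=0$ for every loop with the cyclotron orientation and no self-intersections. The usual Dingle factor is thus free of the logarithmic correction. The higher harmonics are damped more strongly than the law $\ln|A_k|=k^2\ln|A_1|$ of Ref.~\cite{aamw} implies.

The origin of the logarithm is simple. Scattering with momentum transfer $q$ has the weight $dq/Rq^2$. It moves the guiding center by $q$, and so renews a fraction of order $q/R$ of the area that supplies the random flux. The product, $dq/R^2q$, receives equal contributions from all scales between $1/R$ and $p_F$. For a white-noise potential, in contrast, the weight lies at $q\sim p_F$. Crossings are then suppressed, and a high level is semielliptic \cite{bc}.

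In conclusion, we have found how, and how far, Landau levels in a white-noise magnetic field depart from the Gaussian shape. For an isolated level, the kurtosis (\ref{kappa}) and the tail exponent (\ref{tail}) are exact for all $N$. The deviation from the Gaussian is bounded by (\ref{stein}) and is given through order $1/N$ by (\ref{main}). The Gaussian law ends at a distance of order $N^{1/4}$ widths from the center, where it is replaced by (\ref{cross}). For overlapping levels, the same mechanism gives (\ref{harm}) with logarithmic accuracy. A rigorous treatment of level mixing at this order remains open.

\begin{thebibliography}{99}
\bibitem{kz} V. Kalmeyer and S.-C. Zhang, Phys. Rev. B {\bf 46}, 9889 (1992).
\bibitem{hlr} B. I. Halperin, P. A. Lee and N. Read, Phys. Rev. B {\bf 47}, 7312 (1993).
\bibitem{nl} N. Nagaosa and P. A. Lee, Phys. Rev. Lett. {\bf 64}, 2450 (1990).
\bibitem{geim} A. K. Geim, S. J. Bending and I. V. Grigorieva, Phys. Rev. Lett. {\bf 69}, 2252 (1992).
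\bibitem{aamw} E. Altshuler, A. G. Aronov, A. D. Mirlin and P. W\"olfle, Europhys. Lett. {\bf 29}, 239 (1995). In their notation $\gamma=4m^2v_0^2$.
\bibitem{sdh} A. G. Aronov, E. Altshuler, A. D. Mirlin and P. W\"olfle, Phys. Rev. B {\bf 52}, 4708 (1995).
\bibitem{maw} A. D. Mirlin, E. Altshuler and P. W\"olfle, Ann. Phys. (Leipzig) {\bf 5}, 281 (1996).
\bibitem{emp} F. Evers, A. D. Mirlin, D. G. Polyakov and P. W\"olfle, Phys. Rev. B {\bf 60}, 8951 (1999).
\bibitem{furt} C. Furtlehner, arXiv:cond-mat/9912309.
\bibitem{dfo2} J. Desbois, C. Furtlehner and S. Ouvry, J. Phys. I France {\bf 6}, 641 (1996).
\bibitem{weg} F. Wegner, Z. Phys. B {\bf 51}, 279 (1983).
\bibitem{mkk} R. Mazzarello, S. Kettemann and B. Kramer, arXiv:cond-mat/0412517.
\bibitem{bhl} K. Broderix, N. Heldt and H. Leschke, J. Phys. A {\bf 24}, L825 (1991).
\bibitem{hlw} T. Hupfer, H. Leschke and S. Warzel, J. Math. Phys. {\bf 42}, 5626 (2001).
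\bibitem{bc} K. A. Benedict and J. T. Chalker, J. Phys. C {\bf 19}, 3587 (1986).
\bibitem{rs} M. E. Raikh and T. V. Shahbazyan, Phys. Rev. B {\bf 47}, 1522 (1993).
\bibitem{gr} I. S. Gradshteyn and I. M. Ryzhik, {\it Table of Integrals, Series, and Products} (Academic Press), Sec. 8.976.
\bibitem{wat} G. N. Watson, Quart. J. Math. {\bf 1}, 310 (1930).
\bibitem{st} C. Stein, in {\it Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, Vol. 2, p. 583 (1972); A. N. Tikhomirov, Theory Probab. Appl. {\bf 25}, 790 (1980).
\bibitem{hal} F. D. M. Haldane, Phys. Rev. Lett. {\bf 51}, 605 (1983).
\bibitem{blm} S. Boucheron, G. Lugosi and P. Massart, {\it Concentration Inequalities} (Oxford University Press, 2013), Chap. 5.
\bibitem{dz} A. Dembo and O. Zeitouni, {\it Large Deviations Techniques and Applications}, 2nd ed. (Springer, 1998), Sec. 2.3.
\bibitem{dfo1} J. Desbois, C. Furtlehner and S. Ouvry, Nucl. Phys. B {\bf 453}, 759 (1995); arXiv:cond-mat/9509105.
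\bibitem{shel} A. Shelankov, Phys. Rev. B {\bf 62}, 3196 (2000).
\end{thebibliography}
\end{document}
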